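\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\sk}{\mathsf{sk}}
\newcommand{\SF}{\mathsf{SupportFind}}
\newcommand{\CF}{\mathsf{CutFind}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\Ex}{\mathbb{E}}

\title{A Nearly Optimal Sketch for Connectivity Certificates\\ under Bounded-Degree Faults,\\ and a Deterministic Oracle for Arbitrary Edge Faults}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the space needed in dynamic graph streams to compute a connectivity certificate that survives every fault set of \emph{maximum degree} $f$. Such a set may contain $fn/2$ edges, yet certificates with $\tO(fn)$ edges exist (Bodwin, Haeupler, and Parter, SODA'24). We show that $O(n^{3/2}f^{1/2}\log^4 n)$ bits suffice and that $\Omega(n^{3/2}f^{1/2})$ bits are necessary. To our knowledge, nothing better than storing the graph was known, even for $f=1$. A deterministic form of our main subroutine also gives an error-free oracle of $\tO(n^{7/4}+kn)$ bits for $k$-edge connectivity after any number of edge failures. This size is optimal up to logarithmic factors when $k\ge n^{3/4}$.
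\end{abstract}

\section{Introduction}

A \emph{connectivity certificate} is a sparse subgraph that has the same components as the original graph after some edges fail. The classical version bounds the total number of failures. Bodwin, Haeupler, and Parter \cite{BHP24} introduced a much stronger version, which bounds only the number of failures at each vertex.

\begin{definition}[Degree-$f$ Certificate]
A spanning subgraph $H$ of $G=(V,E)$ is a \emph{degree-$f$ certificate} if $H-F$ and $G-F$ have the same connected components for every $F\subseteq E$ of maximum degree at most $f$.
\end{definition}

Already for $f=1$, an entire perfect matching may fail. Nevertheless, every $n$-vertex graph has a degree-$f$ certificate with $\tO(fn)$ edges \cite{BHP24}, and Parter and Tzalik \cite{PT25} gave a simpler and sparser construction.\footnote{$\tO$ hides factors polylogarithmic in $n$. Throughout, graphs are simple, $V=[n]$, $n$ is sufficiently large, and $1\le f<n$. A stream inserts only absent edges, deletes only present ones, and does not depend on the algorithm's coins. Space means the memory kept during the stream. We write $\delta_G(S)$ for the set of edges of $G$ with exactly one endpoint in $S$.} Up to logarithmic factors, this is the size needed to survive just $f$ failures in total. We ask whether the stronger guarantee is equally cheap to compute.

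\begin{problem}[Degree-$f$ Certificate in Dynamic Streams]\label{prob:main}
How much space does a single-pass algorithm need to output a degree-$f$ certificate of a graph given by edge insertions and deletions?
\end{problem}

Without deletions, $\tO(fn)$ bits suffice: store the arriving edges, and replace them by a certificate whenever memory fills up. With deletions, classical $k$-connectivity certificates take $\tO(kn)$ bits by Ahn, Guha, and McGregor \cite{AGM12}, and Sawettamalya and Yu \cite{SY26} nearly determined the logarithmic factors. These results give nothing for Problem~\ref{prob:main}. If two dense clusters are joined by a perfect matching, a degree-$1$ certificate must contain the whole matching. Recovering it in this way requires $k=\Omega(n)$, and hence quadratic space. We have not seen Problem~\ref{prob:main} treated in print. The best bounds we know of are the trivial ones, $\Omega(fn)$ and $O(n^2)$.

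\paragraph{Our Contributions.} We settle Problem~\ref{prob:main} up to logarithmic factors for every $f$. The answer is the geometric mean of the two trivial bounds.

\begin{theorem}\label{thm:upper}
A degree-$f$ certificate with $O(fn\log^3 n)$ edges can be computed in one pass over a dynamic stream, with probability at least $1-n^{-5}$, using $O(n^{3/2}f^{1/2}\log^4 n)$ bits of space and polynomial time.
\end{theorem}

\begin{theorem}\label{thm:lower}
Every single-pass dynamic streaming algorithm that outputs a degree-$f$ certificate, of any size, with probability at least $2/3$ uses $\Omega(n^{3/2}f^{1/2})$ bits. This holds even if all insertions precede all deletions.
\end{theorem}

The memory in Theorem~\ref{thm:upper} splits into one piece per vertex, which depends only on that vertex's neighbors and on shared randomness. So it is also a distributed sketch with messages of $O(\sqrt{fn}\log^4 n)$ bits.

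Our method has a second application, in which the faults are unrestricted. A \emph{connectivity oracle} stores a summary of $G$ and later answers connectivity queries in $G-F$, for a given $F\subseteq E$. Randomized oracles need only $\tO(n)$ bits \cite{AGM12,DP20}, but they may err on some $F$. Parter and Tzalik \cite{PT26} recently showed that deterministic oracles can have subquadratic size, and that they must be polynomially larger than randomized ones. We obtain the exponent $7/4$, for oracles that also list the edges of every small cut.

\begin{theorem}\label{thm:oracle}
For $1\le k\le n$, every graph $G$ has a summary of $O((n^{7/4}+kn)\log^3 n)$ bits with the following property. Given the summary, any $F\subseteq E$, and any $S\subseteq V$, a deterministic decoder lists $\delta_{G-F}(S)$ if it has fewer than $k$ edges, and otherwise reports that it has at least $k$.
\end{theorem}

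Trying all $S$ decides whether two vertices are $k$-edge-connected in $G-F$. For $k\ge n^{3/4}$ the size is optimal up to logarithmic factors. Indeed, singleton queries with $F=\emptyset$ reconstruct any disjoint union of $k$-vertex graphs, which takes $\Omega(kn)$ bits.

We stress two limitations. Theorem~\ref{thm:oracle} does not determine the right exponent for $k=1$, and its encoder and decoder take exponential time. Moreover, we know \cite{PT26} only through its qualitative statements. We therefore cannot compare exponents or proofs for $k=1$, and any overlap with Section~\ref{sec:oracle} should be credited to that work.

\subsection{Brief descriptions of our algorithm}

\paragraph{Previous Approaches.} We start from the algorithm of Sawettamalya and Yu \cite{SY26}. It extracts many edges of a cut at once with a single \emph{support-find} sketch. It keeps only logarithmically many such sketches, and each one makes a factor of two of progress on all the cuts that its predecessors left deficient. Those cuts are fixed before the sketch is opened, so a union bound covers all the queries. Extracting $t$ edges from a cut costs $\tO(t)$ bits per vertex. Our deficient cuts have about $fn$ edges, so this cost is too high.

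\paragraph{Our Approach.} We keep this scheme and change the vectors that are queried. Besides a support-find sketch of capacity $O(K)$, each vertex keeps one counter for each of $\tO(K)$ random vertex sets, called buckets. For any cut and any bucket, these data give a support-find sketch of the bucket's neighbors across the cut. A cut with $K^2$ edges has about $K$ edges at a typical bucket. Thus $\tO(K)$ bits per vertex handle $K^2$ edges. A large star in the cut is recovered only partially, but $f+1$ of its edges already survive every fault set.

The algorithm maintains a partition of $V$ into parts that no fault set can split. Each round samples about $K^2=\tO(fn)$ of the edges between parts, recovers them, and merges parts until few sampled edges run between parts. This halves our bound on the true number of edges between parts. After $O(\log n)$ rounds, we can recover all that remain.

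\subsection{Other related works}

The use of expansion to survive bounded-degree faults is due to \cite{BHP24}. Sketching many small vertex samples is an established technique \cite{GMT15,FKN21,CKL22,AS23}. A quadratic saving of the same kind as ours appears in the $\tO(n/\varepsilon)$-bit sketch of Liu, Nguyen, Shah, and Woodruff \cite{LNSW26}, which estimates the value of a fixed cut. Our halving step is a sample-and-contract argument in the tradition of \cite{KKT95}. Lower bounds in which the second player deletes a known portion of a random matrix were used by Dark and Konrad \cite{DK20}. Finally, if every edge may carry its own label, then deterministic labels of $O(\log^2 n)$ bits handle any number of edge failures \cite{LPS26}. Storing all these labels takes more space than storing the graph.

\section{Useful Subroutine: $\CF$}\label{sec:cutfind}

We use the following form of $\SF$. It is the single-vector case of \cite[Lemma 2.2]{SY26}, which builds on \cite{JST11,KNPWWY17}.\footnote{The statement in \cite{SY26} mentions only the indices. Its decoder reconstructs a subsample of the vector exactly, over a prime field that may be taken larger than twice the largest absolute entry. It therefore returns the values as well.}

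\begin{lemma}[$\SF$]\label{lem:sf}
For $t\ge\log n$, there is a random linear map $\sk$ on vectors $y\in\mathbb{Z}^n$ with polynomially bounded entries, whose seed and output take $O(t\log^2 n)$ bits. For each fixed $y$, with probability at least $1-n^{-12}$, a polynomial-time decoder given $\sk(y)$ returns $\min\{t,\|y\|_0\}$ nonzero coordinates of $y$ together with their values.
\end{lemma}

Given a graph $\Gamma$ and a partition $\cP$ of $V$, an edge is \emph{external} if its endpoints lie in different parts. The \emph{external degree} of a vertex is its number of external edges.

\begin{definition}[CutFind]
Let $\max\{f+1,\log n\}\le K\le n$. In $\CF(K)$, a graph $\Gamma$ arrives as a dynamic stream. Afterwards we receive a partition $\cP$ with at most $K^2$ external edges. Call a vertex \emph{light} if its external degree is at most $2K$, and \emph{heavy} otherwise. We must output a set of external edges of $\Gamma$ that contains, for every $P\in\cP$ and $u\notin P$, at least one of the following:
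\begin{enumerate}
\item $f+1$ edges from $u$ to $P$;
\item all edges from $u$ to the light vertices of $P$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cf}
There is a linear sketch of $O(nK\log^2 n)$ bits that solves $\CF(K)$ in polynomial time. It succeeds with probability at least $1-n^{-8}$ whenever $\Gamma$ and $\cP$ are independent of its randomness.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:cf}}

\paragraph{Sketch description.} Draw $\lceil 200K\ln n\rceil$ independent \emph{buckets} $B\subseteq V$, each containing every vertex independently with probability $1/(8K)$. Independently, draw one map $\sk$ from Lemma~\ref{lem:sf} with $t=2K$. Give vertex $u$ the weight $\omega(u)=n+u$. Let $N(v)$ be the neighborhood of $v$ in $\Gamma$, and let $a_v\in\{0,1\}^n$ be its indicator vector. For every vertex $v$, we store
\[
\sk(a_v)\qquad\text{and}\qquad c(v,B)=\sum_{u\in B\cap N(v)}\omega(u)\quad\text{for every bucket }B .
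\]
All these quantities are linear in the adjacency matrix, so they can be maintained under insertions and deletions.

\paragraph{Space usage.} Each vertex has a sketch of $O(K\log^2 n)$ bits and $O(K\log n)$ counters of $O(\log n)$ bits. The buckets take $O(nK\log n)$ bits when stored as bit vectors.

\paragraph{Answering a query.} For each part $P$ and bucket $B$, consider the vector
\[
y_{P,B}=\sum_{u\in B\cap P}\omega(u)\,a_u-\sum_{v\in P}c(v,B)\,e_v ,
\]
where $e_v$ is the $v$th unit vector. We can compute $\sk(y_{P,B})$ by linearity. The coordinates of this vector are
\[
y_{P,B}(z)=
\begin{cases}
\phantom{-}\sum_{u\in (B\cap N(z))\cap P}\omega(u)&\text{if }z\notin P,\\[2pt]
-\sum_{u\in (B\cap N(z))\setminus P}\omega(u)&\text{if }z\in P.
\end{cases}
\]
So $|y_{P,B}(z)|$ is the total weight of the vertices of $B$ that are joined to $z$ by an edge of $\delta_\Gamma(P)$. It lies in $(n,2n]$ exactly when there is one such vertex, and then it identifies that vertex. We decode every $\sk(y_{P,B})$. For each returned coordinate whose absolute value lies in $(n,2n]$, we output the corresponding edge.

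\paragraph{Analysis.} There are at most $n^3$ vectors $y_{P,B}$, and all are independent of $\sk$. So every decoding is correct with probability at least $1-n^{-9}$. In that case we output only external edges of $\Gamma$.

Consider an edge $uv$ with $u\notin P$ and with $v\in P$ light. Call a bucket $B$ \emph{good} for $(u,v)$ if
\begin{enumerate}
\item[(a)] $u\in B$;
\item[(b)] no vertex of $B\setminus\{u\}$ is joined to $v$ by an external edge; and
\item[(c)] the external degrees of the vertices of $B\setminus\{u\}$ sum to at most $K$.
\end{enumerate}
Condition (b) fails with probability at most $2K/(8K)=1/4$. The sum in (c) has expectation at most $2K^2/(8K)=K/4$, so (c) fails with probability at most $1/4$. These two conditions do not involve the membership of $u$. Hence $B$ is good with probability at least $1/(16K)$. With probability at least $1-n^{-10}$, every such pair $(u,v)$ has a good bucket.

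Let $B$ be good for $(u,v)$. If $y_{P,B}$ has at most $2K$ nonzero coordinates, all of them are returned, and by (a) and (b) we output $uv$. Otherwise, $2K$ coordinates are returned. By (c), at most $K$ of them receive a contribution from $B\setminus\{u\}$. Each of the others yields an edge from $u$ to $P$, so we output at least $K\ge f+1$ such edges. This proves the lemma.\qed

\section{Our Algorithm}\label{sec:alg}

We now prove Theorem~\ref{thm:upper}. Call a set $P\subseteq V$ \emph{robust} in $H$ if $P$ lies in one component of $H-F$ for every $F$ of maximum degree at most $f$. Adding edges to $H$ preserves robustness. We use three rules.
\begin{enumerate}
\item[(R1)] The union of two intersecting robust sets is robust.
\item[(R2)] If $P$ is robust and $H$ has $f+1$ edges from $u$ to $P$, then $P\cup\{u\}$ is robust.
\item[(R3)] Suppose that for every split of $Q$ into nonempty sets $Q_1$ and $Q_2$, the graph $H$ has more than $f\min\{|Q_1|,|Q_2|\}$ edges between them. Then $Q$ is robust.
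\end{enumerate}
The first two are immediate. The third holds because $F$ has at most $f\min\{|Q_1|,|Q_2|\}$ edges between $Q_1$ and $Q_2$.

\begin{claim}\label{clm:decomp}
In polynomial time, the vertices of any graph $J$ can be partitioned into sets that are robust in $J$, with $O(fn\log^2 n)$ edges between different sets.
\end{claim}
\begin{proof}
The algorithm of Leighton and Rao \cite{LR99} finds a split of a set $Q$ whose ratio $|E_J(Q_1,Q_2)|/\min\{|Q_1|,|Q_2|\}$ is within a factor $\beta=O(\log n)$ of the minimum. Start with $Q=V$. If the ratio found is at most $\beta f$, recurse on both sides. Otherwise, $Q$ is robust by (R3). Singletons are trivially robust. Charge the edges of each split to the vertices on its smaller side. A vertex is charged at most $\log_2 n$ times, and at most $\beta f$ each time.
\end{proof}

\subsection{Sketch description}

Let $\tau=2\lceil n\log_2 n\rceil$ and $R=\lceil 2\log_2 n\rceil$. Choose $D=\Theta(fn\log^2 n)$ large enough that $D\ge512\tau$ and that Claim~\ref{clm:decomp} leaves at most $D/4$ edges between sets. Put $K=\lceil\sqrt{2D}\rceil$, so that $K\ge\max\{f+1,\log n\}$. If $K>n$, the adjacency matrix fits in our space bound. We then store it and answer each $\CF$ query below with all external edges. So assume that $K\le n$.

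\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\begin{center}\textbf{A sketch for a degree-$f$ certificate}\end{center}
Independently for each $r=0,\dots,R$, we keep:
\begin{itemize}
\item a $\tau$-wise independent hash function that selects each vertex pair with probability $2^{-r}$. The selected edges of $G$ form the graph $G_r$. In particular, $G_0=G$.
\item two independent $\CF(K)$ sketches $\cM_r$ and $\cM'_r$ of $G_r$.
\end{itemize}
\end{minipage}}
\end{center}

\paragraph{Processing edge updates.} An update to a pair is passed to $\cM_r$ and $\cM'_r$ for every $r$ whose hash function selects that pair. Each hash function takes $O(\tau\log n)$ bits. The total space is therefore
\[
O(R\cdot nK\log^2 n)=O(n^{3/2}f^{1/2}\log^4 n).
\]

Let $m_r(\cP)$ denote the number of external edges of $G_r$ with respect to $\cP$.

\begin{claim}\label{clm:sample}
With probability at least $1-n^{-8}$, the following hold for every $r$ and every partition $\cP$:
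\begin{enumerate}
\item if $m_0(\cP)\le 2^rD$, then $m_r(\cP)\le 2D$;
\item if $m_r(\cP)\le D/4$, then $m_0(\cP)\le 2^{r-1}D$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $Y$ be a sum of $\tau$-wise independent indicators with mean $\mu$, where $\tau\ge4$ is even. By \cite{BR94},
\[
\Pr[\,|Y-\mu|\ge a\,]\le 8\Big(\frac{\tau\mu+\tau^2}{a^2}\Big)^{\tau/2}.
\]
Take $Y=m_r(\cP)$, $\mu=2^{-r}m_0(\cP)$, and $a=\max\{\mu,D\}/8$. The fraction is at most $128\tau/D\le1/4$, so the probability is at most $8n^{-2n}$. There are at most $n^n$ partitions. Hence, with the stated probability, $|Y-\mu|<a$ for all $r$ and $\cP$.

Now if $\mu\le D$, then $Y\le 9D/8$, which gives the first statement. If $Y\le D/4$, then $\mu\le D$, since otherwise $Y\ge7\mu/8>D/4$. Thus $\mu\le D/4+D/8\le D/2$, which gives the second.
\end{proof}

\subsection{Querying a certificate}

To \emph{absorb} the answer to a $\CF$ query on $\cP$, we first add its edges to $H$. Then, for every $P\in\cP$ and $u\notin P$ such that the answer has $f+1$ edges from $u$ to $P$, we merge $P$ with the part containing $u$. All these merges are performed together.

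\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm 1:} Query a degree-$f$ certificate.

\medskip
Start with $H$ empty and with $\cP$ the partition into singletons. For $r=R,R-1,\dots,0$:
\begin{enumerate}
\item Query $\cM_r$ with $\cP$, and absorb the answer $E_r$.
\item Delete the edges of $E_r$ from $\cM'_r$. Query it with the new $\cP$, and absorb the answer $E'_r$.
\item Apply Claim~\ref{clm:decomp} to the graph $(V,E_r\cup E'_r)$. For each resulting set, merge all parts of $\cP$ that meet it.
\end{enumerate}
Output $H$.
\end{minipage}}
\end{center}

\begin{claim}\label{clm:round}
Assume the event of Claim~\ref{clm:sample}. Suppose that round $r$ starts with $H\subseteq G$, with all parts robust in $H$, and with $m_0(\cP)\le2^rD$. Then, with probability at least $1-2n^{-8}$, at the end of the round:
\begin{enumerate}
\item $H\subseteq G$ has gained at most $2D$ edges, and all parts are robust in $H$;
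\item $H$ contains every external edge of $G_r$;
\item $m_0(\cP)\le 2^{r-1}D$.
\end{enumerate}
\end{claim}
\begin{proof}
By Claim~\ref{clm:sample}, the round starts with $m_r(\cP)\le2D\le K^2$. Merging parts and deleting edges cannot create external edges, so both queries satisfy the promise of $\CF(K)$. The input to each query is independent of the sketch being queried. By Lemma~\ref{lem:cf}, both answers are correct with probability at least $1-2n^{-8}$. The first statement then follows from (R1)--(R3), since every added edge was an external edge of $G_r$ at the start of the round.

For the second statement, let $uv$ be an external edge in the first query, with $v\in P$ light. Either $uv\in E_r$, or $E_r$ has $f+1$ edges from $u$ to $P$. In the latter case, Step 1 puts $u$ and $v$ in the same part. So every external edge in the second query joins two vertices that were heavy in the first. There are fewer than $2K^2/(2K)=K$ such vertices, and therefore \emph{every} vertex is light in the second query. The same reasoning now shows that each external edge in the second query belongs to $E'_r$ or ceases to be external. Thus, after Step 2, all external edges of $G_r$ lie in $E_r\cup E'_r$.

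After Step 3, each remaining external edge of $G_r$ joins two different sets from Claim~\ref{clm:decomp}. Hence $m_r(\cP)\le D/4$, and Claim~\ref{clm:sample} gives the third statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Initially $m_0(\cP)\le n^2\le2^RD$. By induction and a union bound, the conclusions of Claim~\ref{clm:round} hold in every round with probability at least $1-n^{-5}$. Then $H$ has $O(RD)=O(fn\log^3 n)$ edges. After round $0$, every edge of $G$ either belongs to $H$ or has both endpoints in one robust part. So for every $F$ of maximum degree at most $f$, the endpoints of each edge of $G-F$ are connected in $H-F$.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

We prove Theorem~\ref{thm:lower} by hiding a set $T$ of about $fn$ vertex pairs in an unknown cut of a random graph. A certificate reveals which pairs of $T$ are edges. On the other hand, we show that $s$ bits of memory reveal only $O((s/n)\sqrt{|T|})$ bits about them.

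\subsection{The hard instance}

By adding isolated vertices, we may assume that $n=2N$ with $4\mid N$. We may also assume that $f\le N/4$, because a certificate for $f$ is a certificate for every smaller value.

Let $X$ be a uniformly random $N\times N$ binary matrix, viewed as a bipartite graph between rows and columns. The stream first inserts the edges of $X$. Let $M$ consist of the algorithm's random string and its $s$-bit memory at that moment. Then $I(M;X)\le s$.

Independently of $X$ and $M$, choose uniformly random orderings of the rows and of the columns. From now on, we index positions by these orderings. Also choose independent uniform integers $i\in(N/2,N]$ and $j\in[0,N/2)$. Consider the cut that has the first $i$ rows and the first $j$ columns on one side. The positions crossing it are
\[
C=\big([1,i]\times(j,N]\big)\ \cup\ \big((i,N]\times[1,j]\big).
\]
Fix an $f$-regular bipartite graph $T\subseteq[1,N/4]\times(3N/4,N]$. Then $T\subseteq C$ and $|T|=fN/4$. The stream ends by deleting all edges of $X$ in $C\setminus T$.

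For fixed orderings and disjoint sets of positions $A$ and $B$, write $\iota(A\mid B)=I(M;X_A\mid X_B)$. The entries of $X$ are independent, so
\begin{equation}\label{eq:mono}
\iota(A\mid B)\le\iota(A\mid B')\le s\qquad\text{whenever }B\subseteq B'\text{ and }A\cap B'=\emptyset .
\end{equation}

\begin{claim}\label{clm:much}
For all orderings and all $i,j$, we have $\iota(T\mid C\setminus T)\ge\frac23|T|-1$.
\end{claim}
\begin{proof}
The edges left in the cut are the edges of $X$ in $T$, and they have maximum degree at most $f$. Let $e$ be one of them, and let $F$ consist of the others. The endpoints of $e$ are connected in $G-F$, and every path between them uses $e$. So every certificate contains $e$.

A correct output therefore determines $X_T$. The output is a function of $M$ and $X_{C\setminus T}$, and it is correct with probability at least $2/3$. The claim follows from Fano's inequality.
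\end{proof}

\subsection{Bounding the information}

Let $w=\lceil\sqrt{|T|}\rceil\le N/4$ and $W=(i-w,i]\times(j,N]$. Thus $W$ consists of the last $w$ rows of the first block of $C$, and it is disjoint from $T$. Applying the chain rule in both orders gives
\begin{equation}\label{eq:split}
\iota(T\mid C\setminus T)\ \le\ \iota\big(T\cup W\mid C\setminus(T\cup W)\big)\ =\ \iota\big(T\mid C\setminus(T\cup W)\big)+\iota(W\mid C\setminus W).
\end{equation}
We bound the last two terms in expectation over the orderings, $i$, and $j$.

\begin{claim}\label{clm:rows}
$\Ex\,\iota(W\mid C\setminus W)\le 2ws/N$.
\end{claim}
\begin{proof}
Fix the orderings and $j$, and define
\[
\varphi(r)=\iota\big([1,r]\times(j,N]\ \big|\ [1,N]\times[1,j]\big).
\]
This function is nondecreasing and takes values in $[0,s]$. By \eqref{eq:mono} and the chain rule, $\iota(W\mid C\setminus W)\le\varphi(i)-\varphi(i-w)$. Over the $N/2$ values of $i$, these differences sum to at most $ws$.
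\end{proof}

\begin{claim}\label{clm:cols}
$\Ex\,\iota\big(T\mid C\setminus(T\cup W)\big)\le 2s|T|/(wN)$.
\end{claim}
\begin{proof}
Fix $i$ and $j$. Let $Y$ be a set of $r$ positions in one column of the block $[1,i]\times(j,N]$, and let $e\in Y$. Define $\gamma_r$ to be the expectation of $\iota(\{e\}\mid C\setminus Y)$ over the orderings. Permuting the first $i$ rows or the last $N-j$ columns preserves $C$, so $\gamma_r$ does not depend on the choice of $Y$ and $e$. By \eqref{eq:mono}, we have $\gamma_1\ge\gamma_2\ge\cdots$.

Expand $\iota(T\mid C\setminus(T\cup W))$ by the chain rule. In the term for $e\in T$, the conditioning omits $e$ and the $w$ positions of $W$ in the column of $e$. By \eqref{eq:mono}, the expectation of the whole sum over the orderings is at most $|T|\gamma_{w+1}$.

Now take $Y=[1,i]\times\{j+1\}$. By the chain rule, the expectation of $\iota(Y\mid C\setminus Y)$ over the orderings is $\gamma_1+\dots+\gamma_i\ge w\gamma_{w+1}$. Also, by \eqref{eq:mono},
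\[
\iota(Y\mid C\setminus Y)\le\iota\Big([1,i]\times\{j+1\}\ \Big|\ \big([1,i]\times(j+1,N]\big)\cup\big((i,N]\times[1,N]\big)\Big).
\]
For fixed orderings and $i$, the right-hand sides sum over $j$ to at most $s$, again by the chain rule. There are $N/2$ values of $j$, so the average of $w\gamma_{w+1}$ is at most $2s/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Combining \eqref{eq:split} with the three claims gives
\[
\frac23|T|-1\ \le\ \frac{2s}{N}\Big(\frac{|T|}{w}+w\Big)\ \le\ \frac{6s\sqrt{|T|}}{N}.
\]
Hence $s=\Omega(N\sqrt{|T|})=\Omega(n^{3/2}f^{1/2})$.
\end{proof}

\section{A Deterministic Oracle}\label{sec:oracle}

To prove Theorem~\ref{thm:oracle}, we give a version of Lemma~\ref{lem:cf} that only tests whether two cuts are equal, but never errs. We then apply it at a sequence of doubling sampling rates.

\subsection{Comparing two cuts}

Fix a prime $p$ with $n<p\le2n$.

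\begin{lemma}\label{lem:det}
For every integer $1\le K\le n$, there is a matrix $U$ over $\mathbb{F}_p$ with $n$ rows and $O(K\log n)$ columns that has the following property. Let $\Gamma$ and $\Gamma'$ be graphs whose adjacency matrices satisfy $AU=A'U$. Suppose that $\delta_\Gamma(S)$ and $\delta_{\Gamma'}(S)$ differ in at most $K^2/8$ edges, and that at most $K/8$ of these edges belong to $\Gamma$. Then $\delta_\Gamma(S)=\delta_{\Gamma'}(S)$.
\end{lemma}
\begin{proof}
Let $\ell$ be the least even integer greater than $\log_2 n$. We first construct $6K\ell$ buckets such that each vertex lies in at most $\ell$ of them, and any $K$ vertices together meet more than $K\ell/2$ of them. Let each vertex make $\ell$ independent uniform choices of a bucket. A fixed set of $K$ vertices violates the requirement with probability at most
\[
\binom{6K\ell}{K\ell/2}12^{-K\ell}\le(e/12)^{K\ell/2}\le2^{-K\ell}<n^{-K}.
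\]
So such buckets exist. Let $Q$ be the Vandermonde matrix whose row $u$ is $(1,u,\dots,u^{K-1})$. Any $K$ of its rows are linearly independent. The columns of $U$ are those of $Q$, together with the indicator vectors $\mathbf 1_B$ of the buckets.

Let $\Delta=A'-A$, and let $\Pi$ be the diagonal matrix with diagonal $\mathbf 1_S$. Put $Z=\Pi\Delta-\Delta\Pi$, so that
\[
Z_{uv}=(\mathbf 1_S(u)-\mathbf 1_S(v))\,\Delta_{uv}.
\]
The nonzero entries of $Z$ mark exactly the edges in which the two cuts differ. We call these edges \emph{differences}. Since $\Delta$ is symmetric and $\Delta U=0$, we have $U^{\top}ZU=0$.

Call a bucket \emph{bad} if its vertices have more than $K$ incidences with differences, or if it contains an endpoint of a difference belonging to $\Gamma$. Each condition holds for at most $K\ell/4$ buckets. Hence fewer than $K$ vertices lie only in bad buckets.

Let $B$ be a bucket that is not bad. The row vector $\mathbf 1_B^{\top}Z$ has at most $K$ nonzero entries and satisfies $\mathbf 1_B^{\top}ZQ=0$, so it is zero. All differences incident to $B$ belong to $\Gamma'$. Thus entry $v$ of this vector is, up to sign, the number of differences joining $v$ to $B$. That number is less than $p$, so it is zero. Therefore no difference is incident to $B$.

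It follows that $Z$ is supported on $W\times W$ for a set $W$ of fewer than $K$ vertices. The rows of $Q$ indexed by $W$ are independent, so $Q^{\top}ZQ=0$ forces $Z=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:oracle}}

\paragraph{Sketch description.} Let $K=\lceil8n^{3/4}\rceil+8k$. If $K>n$, we store the adjacency matrix. Otherwise, fix a matrix $U$ from Lemma~\ref{lem:det}, say the lexicographically first one.

Let $L=\lceil3\log_2 n\rceil$. Let $\xi_0,\dots,\xi_{L-1}$ be functions from vertex pairs to $\{\pm1\}$, taken from a $2n$-wise independent family with $O(n\log n)$-bit seeds. For any graph $\Gamma$, put $\Gamma_0=\Gamma$ and $\Gamma_{r+1}=\{e\in\Gamma_r:\xi_r(e)=1\}$. We say that the seeds \emph{suit} $\Gamma$ if $\Gamma_L$ has no edges and
\begin{equation}\label{eq:suit}
\Big|\,|\delta_{\Gamma_r}(S)|-2|\delta_{\Gamma_{r+1}}(S)|\,\Big|\le2n^{3/2}\qquad\text{for all }r<L\text{ and all }S\subseteq V .
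\end{equation}

Some seeds suit $G$. To see this, choose them independently at random. Given $G_r$, the left side of \eqref{eq:suit} is the absolute value of a sum of $m\le n^2/2$ signs. Its $2n$th moment is at most $(2nm)^n\le n^{3n}$. By Markov's inequality, \eqref{eq:suit} fails for a given $r$ and $S$ with probability at most $4^{-n}$. The total failure probability is at most $L2^{-n}+n^22^{-L}<1$.

The summary consists of seeds that suit $G$ and the products $A_rU$ for $r<L$, where $A_r$ is the adjacency matrix of $G_r$. This takes $O(nK\log^3 n)$ bits. Call a graph \emph{consistent} with the summary if the seeds suit it and it gives the same products.

\begin{claim}\label{clm:consistent}
If $\Gamma$ and $\Gamma'$ are consistent with the summary and $|\delta_\Gamma(S)\setminus\delta_{\Gamma'}(S)|<k$, then $\delta_\Gamma(S)=\delta_{\Gamma'}(S)$.
\end{claim}
\begin{proof}
We show that $\delta_{\Gamma_r}(S)=\delta_{\Gamma'_r}(S)$ for $r=L,L-1,\dots,0$. Both sets are empty for $r=L$. Suppose that they are equal at level $r+1$. By \eqref{eq:suit}, their sizes at level $r$ differ by at most $4n^{3/2}$. The two graphs are sampled with the same seeds, so fewer than $k$ edges of $\delta_{\Gamma_r}(S)$ are missing from $\delta_{\Gamma'_r}(S)$. The two sets thus differ in at most $4n^{3/2}+2k\le K^2/8$ edges, of which at most $k\le K/8$ belong to $\Gamma_r$. By Lemma~\ref{lem:det}, they are equal.
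\end{proof}

\paragraph{Answering a query.} Given $F$ and $S$, the decoder searches for any consistent graph $G'$ that contains $F$. One exists, namely $G$. It then answers the query for $G'-F$.

If $|\delta_{G-F}(S)|<k$, then fewer than $k$ edges of $\delta_G(S)$ are missing from $G'$, because $G'$ contains $F$. Claim~\ref{clm:consistent} then gives $\delta_G(S)=\delta_{G'}(S)$. If $|\delta_{G'-F}(S)|<k$, the same conclusion follows with the roles exchanged. In the remaining case, both cuts have at least $k$ edges. So the answer is always correct.\qed

\medskip
Lemma~\ref{lem:det} also has a consequence for deterministic streaming. The following bound is subquadratic for up to $n^{5/2-\Omega(1)}$ deletions, which includes streams that update each pair a constant number of times.

\begin{corollary}\label{cor:stream}
For streams with at most $d\ge1$ deletions, a deterministic single-pass algorithm computes the connected components of the final graph using $\tO(nd^{2/5})$ bits.
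\end{corollary}
\begin{proof}
Let $K=\lceil8d^{2/5}\rceil$ and $\varepsilon=d^{-1/5}/3$. If $K>n$, store the graph. Otherwise, maintain $AU$. Also maintain one $(1\pm\varepsilon)$-cut sparsifier of the multigraph of all insertions, and another of the multigraph of all deletions. Both multigraphs only grow, so this takes $\tO(n/\varepsilon^2)$ bits deterministically, by \cite{BSS12} and merge-and-reduce.

Suppose that two streams, with final graphs $G$ and $G'$, lead to the same memory, and that $\delta_G(S)=\emptyset$. The first stream has the same number $c\le d$ of insertions and of deletions across $S$. So the second has at most $(1+3\varepsilon)c$ insertions and at least $(1-2\varepsilon)c$ deletions across $S$. Hence $|\delta_{G'}(S)|\le5\varepsilon d\le K^2/8$, and Lemma~\ref{lem:det} gives $\delta_{G'}(S)=\emptyset$. By symmetry, $G$ and $G'$ have the same components. The algorithm can therefore answer from any stream with at most $d$ deletions that produces its memory.
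\end{proof}

\section{Open Problems}

Theorems~\ref{thm:upper} and~\ref{thm:lower} differ by a factor of $O(\log^4 n)$, which we have not tried to optimize. One can also ask about the streaming complexity of the vertex-fault version of these certificates, studied in \cite{PT25}.

For deterministic oracles, we do not know whether $n^{7/4}$ is the right bound for small $k$, or whether it can be achieved with polynomial query time. We also do not know whether deterministic subquadratic space, as in Corollary~\ref{cor:stream}, is possible for streams of arbitrary length.

\end{document}
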